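# Minimizing Randomness via Algebraic Conjugates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $\lceil\log Z\rceil$ random bits suffice to test in polynomial time whether a polynomial with at most $Z$ monomials and polynomially bounded degree is identically zero. The monomials need not be known, and $Z$ may be exponential. The error probability can be made inverse polynomially small with no further random bits. This improves the theorem of Chen and Kao and its successors, which pay for every monomial that could occur, and the theorem of Klivans and Spielman, which loses a constant factor. The methodology works over every field. For black-box tests it is optimal up to the logarithm of the running time. For integer polynomials of exponential degree we prove a weaker bound, which is $(1+o(1))\log Z$ unless $Z$ is nearly quasi-polynomial or smaller.

## 1. Introduction

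A polynomial given by a circuit, a determinant, or a black box can be easy to evaluate and yet too large to expand. Deciding whether such a polynomial is zero is a basic use of randomness. This paper studies how many random bits the task requires.

Let $Q(x_1,\dots,x_q)$ have degree at most $d$, degree at most $d_i$ in $x_i$, and at most $Z$ monomials. All logarithms are binary. The method of DeMillo and Lipton [11], Schwartz [21], and Zippel [24] evaluates $Q$ at a random point, at a cost of $q\lceil\log 2d\rceil$ random bits. Three lines of work lower this cost.

The first uses the bounds $d_i$. Chen and Kao [9] evaluate $Q$ near a random conjugate of an irrational point. They use $K=\sum_i\lceil\log(d_i+1)\rceil$ random bits and obtain error probability $1/t$ in time polynomial in $t$. Lewin and Vadhan [16] carry this over to all fields by means of power series. Agrawal and Biswas [1] reduce the count to $\lceil\sum_i\log(d_i+1)\rceil$, and Bläser, Hardt, and Steurer [6] give hitting sets that match it asymptotically.

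The second uses the total degree. Improving on Bshouty [8] and Guruswami and Xing [13] by a constant factor, Bläser and Pandey [7] use $d\log q+O(d\log\log q)$ random bits for constant error.

The third uses $Z$. Klivans and Spielman [14] use $O(\log(Zqd))$ random bits. Over the reals, Bläser and Engels [5] use $O(\log^2(Zq))$ bits regardless of the degree.

Thus the first two lines pay for all monomials that the degree bounds allow, while the third loses at least a constant factor.

In §2 we give a methodology that has neither drawback. It starts from the deterministic test of Grigoriev and Karpinski [12] and Ben-Or and Tiwari [4], which evaluates $Q$ at $Z$ successive powers of one point. Possibly only one of these evaluations is nonzero, so sampling them is useless. The new idea is to perturb these points so that they become the *conjugates of a single algebraic point* of small height. One nonzero value then forces all values to be nonzero, and the norm argument of [9, 16] shows that most of them are visible at low precision. The methodology has the following advantages.

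- It uses exactly $\lceil\log Z\rceil$ random bits. Since one may take $Z\le\prod_i(d_i+1)$ and $Z\le\binom{q+d}{d}$, this one bound matches or improves all of the above when $d$ and $t$ are polynomially bounded.
- As in [9], the error probability is lowered by raising the precision alone.

In §3 we apply it to black-box tests over any field with more than $d$ elements, and prove a matching lower bound. We also obtain hitting set generators with seed length $\log Z+O(\log(qdt))$. In §4 we turn to exponential degree. There we reach the leading constant 1 in most of the range, but not the exact bound.

## 2. A new general methodology for testing sparse polynomials

We fix some notation.

- Let $Q\in\mathbb F[x_1,\dots,x_q]$, where $\mathbb F$ is a field. Let $d\ge1$ bound its degree and $Z$ its number of monomials. We may assume $Z\le\binom{q+d}{d}$.
- Let $m=\lceil\log Z\rceil$. This will be the number of random bits. Note that $m\le qd$.
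- Let $t\ge2$ be an integer, and let $\ell=tdm+1$. This will be the precision.
- If $\mathbb F$ has positive characteristic, call it $p$ and let $\mathbb A=\mathbb F_p$. Otherwise let $p=2$ and $\mathbb A=\mathbb Z$.
- Let $w,z,y_1,\dots,y_m$ be new indeterminates.

In this section and the next, *polynomial time* means polynomial in $q,d,t$, and $\log p$.

**Lemma 2.1.** *One can compute in polynomial time an integer $\rho=(qd)^{O(1)}$ and $g_1,\dots,g_q\in\mathbb F_p[w]$ with the following property. For some $\zeta\in\overline{\mathbb F}_p$ with $\zeta^\rho=1$, the values $\gamma_e=\prod_i g_i(\zeta)^{e_i}$ are distinct for all exponent vectors $e$ of degree at most $d$.*

*Proof.* If $p>(q+1)^{2d}$, take $\rho=\zeta=1$ and let $g_i$ be the $i$-th prime, which is at most $(q+1)^2$. The products are then distinct integers below $p$.

Otherwise let $\rho$ be the least prime that does not divide $p\prod_{k=1}^{2qd}(p^k-1)$. This integer has $(qd)^{O(1)}$ prime factors, so $\rho=(qd)^{O(1)}$. A primitive $\rho$-th root of unity $\zeta$ has degree greater than $2qd$ over $\mathbb F_p$. Let $n_1<\dots<n_q\le2q$ be the first $q$ positive integers not divisible by $p$, and put $g_i=1-w^{n_i}$.

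A primitive $n_i$-th root of unity is a simple root of $g_i$ and is not a root of $g_1,\dots,g_{i-1}$. By considering the last coordinate in which two exponent vectors differ, we see that the polynomials $\prod_i g_i^{e_i}$ are distinct. Their degrees are at most $2qd$, so their values at $\zeta$ are distinct too. ∎

For $1\le b\le m$, let $G_{i,b}\in\mathbb A[w]$ be the remainder of $g_i^{2^{b-1}}$ modulo $w^\rho-1$ over $\mathbb F_p$. When $\mathbb A=\mathbb Z$, we read its coefficients as the integers 0 and 1. Define
$$X_i=\prod_{b=1}^m\bigl(1-y_b+y_bG_{i,b}(w)\bigr),\qquad F(y_1,\dots,y_m)=Q(X_1,\dots,X_q).$$
Then $F$ has coefficients in $\mathbb F[w]$ and total degree at most $dm$ in the $y_b$.

**Lemma 2.2.** *If $Q\not\equiv0$, then $F(s)\ne0$ for some $s\in\{0,1\}^m$.*

*Proof.* Write $Q=\sum_e c_ex^e$. First let $\mathbb F$ have characteristic $p$. For $s\in\{0,1\}^m$, put $j=\sum_b s_b2^{b-1}$. At $y=s$ and $w=\zeta$, we have $X_i=g_i(\zeta)^j$, so $F$ takes the value $\sum_e c_e\gamma_e^{\,j}$. This sum has at most $Z\le2^m$ terms, and the $\gamma_e$ are distinct. By the Vandermonde determinant, it is nonzero for some $j<2^m$.

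Now let $\mathbb F$ have characteristic 0. The conditions $F(s)=0$ form a homogeneous linear system in the $c_e$ with integer coefficients. If it had a nonzero solution, it would have an integer solution with greatest common divisor 1. Reducing that solution modulo 2 would contradict the first case. ∎

We next deform the cube $\{0,1\}^m$ into a set of conjugates. Let $\eta(u)=-u+u^2-2u^3+5u^4-\cdots$ be the power series with $\eta^2-\eta=u$ and $\eta(0)=0$. Its $k$-th coefficient is a signed Catalan number of absolute value at most $4^k$. Put
$$\pi_{b,0}=\eta(w^bz),\qquad \pi_{b,1}=1-\eta(w^bz).$$
These are the two roots of $Y^2-Y-w^bz$, and they are congruent to 0 and 1 modulo $z$. For $s\in\{0,1\}^m$, let
$$\Gamma_s=F(\pi_{1,s_1},\dots,\pi_{m,s_m})\in\mathbb F[w][[z]].$$
Let $\operatorname{ord}\Gamma_s$ be its order of vanishing at $z=0$.

**Lemma 2.3.** *If $Q\not\equiv0$, then every $\Gamma_s$ is nonzero, and $\sum_s\operatorname{ord}\Gamma_s\le2^{m-1}dm$.*

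*Proof.* Let $E=\mathbb F(w,z)$ and $L=E(\pi_{1,0},\dots,\pi_{m,0})$. We claim that $L/E$ is a Galois extension of degree $2^m$.

If the characteristic is not 2, then $(2\pi_{b,0}-1)^2=1+4w^bz$. These $m$ polynomials are linear in $z$ and pairwise nonproportional. Hence no nonempty product of them is a square in $E$, and the claim follows from Kummer theory [15, Chapter VI].

If the characteristic is 2, every nonempty sum of the elements $w^bz$ has degree 1 in $z$. For $h\in E$, the degree of $h^2-h$ in $z$ is either even or at most 0. Hence no such sum has the form $h^2-h$, and the claim follows from Artin–Schreier theory [15, Chapter VI].

By the claim, the automorphisms of $L/E$ swap the pairs $\{\pi_{b,0},\pi_{b,1}\}$ independently. So all the $\Gamma_s$ are conjugate. Since $\Gamma_s\equiv F(s)\pmod z$, one of them is nonzero by Lemma 2.2. Therefore all are nonzero, and so is $N=\prod_s\Gamma_s$.

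Regard the $\pi_{b,0},\pi_{b,1}$ for a moment as indeterminates. Then $N$ is a polynomial of total degree at most $2^mdm$ that is symmetric in each pair. It is thus a polynomial in the sums $\pi_{b,0}+\pi_{b,1}$ and the products $\pi_{b,0}\pi_{b,1}$, of degree at most $2^{m-1}dm$ in the products. The sums equal 1 and the products equal $-w^bz$. So $N$ is a nonzero polynomial in $z$ of degree at most $2^{m-1}dm$, which bounds $\operatorname{ord}N=\sum_s\operatorname{ord}\Gamma_s$. ∎

Lemma 2.3 suggests that we truncate a random conjugate.

**Algorithm 1.**

1. Compute $m$, $\ell$, $\rho$, and the polynomials $G_{i,b}$.
2. Choose $s\in\{0,1\}^m$ uniformly at random.
3. Substitute $y_b=\pi_{b,s_b}$ in each $X_i$, and drop all terms divisible by $z^\ell$. Call the result $P_i(w,z)$.
4. Let $W=1+dm(\rho+\ell)$, and put $\Pi_i(w)=P_i(w,w^W)$.
5. Declare $Q$ nonzero exactly when $\Delta(w)=Q(\Pi_1,\dots,\Pi_q)$ is nonzero.

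**Theorem 2.4.** *Steps 1–4 take polynomial time and use exactly $\lceil\log Z\rceil$ random bits. They produce $\Pi_1,\dots,\Pi_q\in\mathbb A[w]$ of degree less than $D=\ell W=(qdt)^{O(1)}$. If $Q\not\equiv0$, then $\Delta\not\equiv0$ with probability at least $1-\frac1{2t}$.*

*Proof.* The coefficient of $z^k$ in $\pi_{b,s_b}$ has degree at most $mk$ in $w$. So $P_i$ has degree at most $m(\rho+\ell)$ in $w$, and $\deg\Pi_i<D$. All degrees and coefficient lengths in Steps 1–4 are polynomially bounded, which gives the running time.

Let $Q\not\equiv0$. By Lemma 2.3, the probability that $\operatorname{ord}\Gamma_s\ge\ell$ is at most $dm/(2\ell)<1/(2t)$. If $\operatorname{ord}\Gamma_s<\ell$, then $Q(P_1,\dots,P_q)$ is nonzero, because it is congruent to $\Gamma_s$ modulo $z^\ell$. Its degree in $w$ is less than $W$, so it remains nonzero when $z$ is replaced by $w^W$. ∎

For integer coefficients, Step 5 needs only one evaluation.

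**Theorem 2.5.** *Let $Q$ have integer coefficients of absolute value at most $c$. Using $\lceil\log Z\rceil$ random bits and time polynomial in $q,d,t,\log c$, one can produce a point of $\mathbb Z^q$ at which $Q$ is nonzero with probability at least $1-\frac1t$, unless $Q\equiv0$. If $Q$ is given by a division-free circuit, the whole test takes time polynomial in these parameters and the size of the circuit.*

*Proof.* Compute an integer $\Lambda\ge1$ that bounds the sum of the absolute values of the coefficients of each $\Pi_i$. The coefficients of $\Delta$ are at most $cZ\Lambda^d$ in absolute value. By Cauchy's bound, $\omega=1+cZ\Lambda^d$ is not a root of $\Delta$ unless $\Delta\equiv0$. We output $(\Pi_1(\omega),\dots,\Pi_q(\omega))$.

The value of $Q$ there is at most $U=cZ(\Lambda\omega^D)^d$ in absolute value. So a circuit may be evaluated modulo $U+1$, which has polynomially many bits. ∎

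Theorem 2.5 assumes what Chen and Kao assume for efficiency, namely that $q$, $d$, and $\log c$ are polynomially bounded and that $Q$ can be evaluated efficiently. It replaces their $K$ by $\lceil\log Z\rceil$, which may always be taken to be at most $K$. For a multilinear polynomial with $2^{\sqrt q}$ monomials, the tests of [9, 16, 1] use $q$ random bits and that of [14] uses $O(\sqrt q)$. Ours uses $\lceil\sqrt q\rceil$.

## 3. Application to black-box tests and hitting sets

### 3.1. Model of computation and a lower bound

A *black-box test* receives $q$, $d$, $Z$, and $t$. It may ask, adaptively, for the values of $Q$ at points of $\mathbb F^q$. It has a list of as many distinct field elements as it needs, if they exist, and each field operation takes one step.

The following bound is a form of the counting argument of Lewin and Vadhan [16].

**Lemma 3.1.** *Suppose that a black-box test uses $r$ random bits, makes at most $T$ queries, and errs with probability less than $\frac12$. Then $2^rT\ge Z$.*

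*If the test need only be correct for integer polynomials with coefficients in $\{-1,0,1\}$, and its queries are integer points with $\beta$-bit coordinates, then $2^rT(d\beta+\log Z+2)\ge Z$.*

*Proof.* Run the test on the zero polynomial with every random string, and let $H$ be the set of all queried points. Then $|H|\le2^rT$. No admissible nonzero $Q$ can vanish on $H$, since the test would behave identically on $Q$ and on 0.

Fix $Z$ monomials of degree at most $d$. If $|H|<Z$, a nonzero linear combination of them vanishes on $H$. This proves the first bound.

For the second, consider the $2^Z$ sums of subsets of these monomials. At each point of $H$ they take at most $2^{d\beta+\log Z+2}$ different values. If the bound failed, two sums would agree on $H$, and their difference would be admissible. ∎

### 3.2. A new randomized algorithm

To carry out Step 5 with queries in $\mathbb F^q$, we descend through extension fields. This device is that of Bshouty's testers [8].

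**Lemma 3.2.** *Let $|\mathbb F|>d$, and let $\Pi\in\mathbb F[w]^q$ have entries of degree less than $D$. In $(qdD)^{O(1)}$ steps one can list $O(d^2D^4)$ points of $\mathbb F^q$ such that every $Q$ of degree at most $d$ with $Q(\Pi)\not\equiv0$ is nonzero at one of them.*

*Proof.* If $D=1$, list $\Pi$ itself. Otherwise let $N=d(D-1)+1$, and let $D'$ be the least positive integer with $|\mathbb F|^{D'}\ge N$. Represent the extension of degree $D'$ as $\mathbb F[w]/(h)$. If $D'>1$, it has fewer than $N^2$ elements, so $h$ can be found by exhaustive search.

Take $N$ distinct elements $\omega$ of the extension, and represent each $\Pi(\omega)$ by a tuple $\Pi^\omega$ of polynomials of degree less than $D'$. Since $\deg Q(\Pi)<N$, some $Q(\Pi^\omega)$ is nonzero modulo $h$, and hence nonzero. We recurse on all $N$ tuples.

We have $N\le(d+1)^{D-1}$ and $N\le(d+1)D$, so $D'<D$ and $D'\le2+\log D$. Hence the successive bounds $D=D_0>D_1>\cdots$ have product $O(D^2)$. The branching factor at level $i$ is at most $dD_i$, which is at most $D_i^2$ while $D_i>d$. Once $D_i\le d$, we have $D_{i+1}\le2$, so at most two levels with branching remain. The number of leaves is therefore $O(d^2D^4)$. ∎

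**Theorem 3.3.** *Let $|\mathbb F|>d$, and let $h$ be an integer with $0\le h\le\lceil\log Z\rceil$. There is a black-box test that uses $\lceil\log Z\rceil-h$ random bits and $2^h(qdt)^{O(1)}$ queries, and runs in $2^h$ times polynomial time. It never errs on the zero polynomial, and otherwise errs with probability at most $\frac1t$.*

*Proof.* In Step 2 of Algorithm 1, draw only $m-h$ bits and try all $2^h$ completions. For each completion, query the points of Lemma 3.2. The probability that all completions fail is at most the probability that a random one fails, so Theorem 2.4 applies. ∎

Together with Lemma 3.1, this determines the trade-off. Once $T$ exceeds a fixed polynomial in $qdt$, a test with $T\le Z$ queries needs $\log(Z/T)$ random bits, and $\log(Z/T)+O(\log(qdt))$ suffice. No bound on the coefficients is required.

A hitting set generator is a test with a single query. Here too the leading constant is 1.

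**Corollary 3.4.** *Let $|\mathbb F|\ge4tdD$, with $D=(qdt)^{O(1)}$ as in Theorem 2.4. There is a polynomial-time map from $\log Z+O(\log(qdt))$ bits to $\mathbb F^q$ such that every nonzero polynomial of degree at most $d$ with at most $Z$ monomials vanishes on at most a $\frac1t$ fraction of the outputs.*

*Proof.* Output $\Pi(\omega)$, where $\omega$ is uniform in a set of $2^{\lceil\log(2tdD)\rceil}$ field elements. A nonzero $\Delta$ has fewer than $dD$ roots. ∎

## 4. Extension to polynomials of exponential degree

The running times above are polynomial in $d$. One would like $\lceil\log Z\rceil$ random bits together with time polynomial in $\log d$. We do not achieve this, but we obtain the leading term when $Z$ is not too small.

Let $Q$ have integer coefficients of absolute value at most $c$. Put $n=\max\{64,t,\lceil q\log(d+1)\rceil\}$, so that $m\le n$. In this section, polynomial time means polynomial in $n$ and $\log c$.

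Exact values of $Q$ may now be exponentially long. We therefore assume a *numerical black box*. It takes a point whose coordinates are complex rationals within $1/d$ of the unit circle, and an integer $\beta$ in unary. It returns the value of $Q$ to within $2^{-\beta}$. Such a box is available, for example, for a determinant whose entries are sums of monomials with exponents written in binary.

### 4.1. Classical ideas

Let
$$f(x)=Q\bigl(x,x^{d+1},\dots,x^{(d+1)^{q-1}}\bigr)=\sum_{e\in S}c_ex^e,$$
where all $c_e\ne0$. Then $f$ has the same coefficients as $Q$, and its degree is less than $2^n$.

One can reduce the exponents modulo a random prime $r$ somewhat larger than $Z$, and then evaluate $f$ numerically at a random $r$-th root of unity. The second step is Chen and Kao's argument in a cyclotomic field, as used by Balaji, Perifel, Shirmohammadi, and Worrell [3]. Each step costs about $\log Z$ random bits.

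We make the first step cheap by replacing $r$ with a product of many small primes whose seeds overlap. The overlap pattern and its analysis follow Nisan and Wigderson [18] and Trevisan [23].

**Fact 1** (Raz, Reingold, and Vadhan [19]; see also [10]). *For all $a,k\ge1$, one can construct in time $(ak)^{O(1)}$ sets $T_1,\dots,T_k\subseteq\{1,\dots,u\}$ of size $a$, with $u=O(a^2\log 2k)$, such that $\sum_{b'<b}2^{|T_b\cap T_{b'}|}\le k$ for every $b$.*

**Fact 2** (see [17, 22]). *From $2a$ random bits one can efficiently generate $N\le2^a$ pairwise independent uniform $a$-bit strings. They all miss a given set of density $\theta$ with probability at most $1/(N\theta)$.*

For $8\log n\le a\le n^2$, define the *$a$-sampler* as follows. From $2a$ random bits it generates $n^5$ pairwise independent integers in $[2^a,2^{a+1})$. It outputs the first that is prime [2], or 1 if there is none. The primes have density at least $1/(2a)$ in this interval [20]. Hence the sampler has these properties.

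- It outputs 1 with probability at most $2n^{-3}$.
- It outputs any given prime with probability at most $n^52^{-a}$.
- For distinct $e,e'\in S$, it outputs a prime divisor of $e-e'$ with probability at most $n^62^{-a}$.

### 4.2. A new randomized algorithm

We first give a criterion for $f$ to be nonzero at roots of unity.

**Lemma 4.1.** *Let $R=r_0r_1\cdots r_k$ be a product of distinct primes. For $1\le b\le k$, let $Y_b$ be a set of two residues modulo $r_b$, and let*
$$S'=\{e\in S: e\bmod r_b\in Y_b\text{ for }1\le b\le k\}.$$
*Suppose that $|S'|<r_0$, and that some element of $S'$ is congruent modulo $r_0$ to no other element of $S'$. Then $f$ vanishes at no primitive $R$-th root of unity.*

*Proof.* Write such a root as $\xi=\xi_0\cdots\xi_k$, where $\xi_b$ has order $r_b$. Then $\mathbb Q(\xi)$ is the tensor product of the fields $\mathbb Q(\xi_b)$.

Up to scaling, the only rational linear relation among the $r_b$ powers of $\xi_b$ is that their sum is zero. So for $Y_b=\{j,j'\}$ there is a linear map $\phi_b:\mathbb Q(\xi_b)\to\mathbb Q$ that sends $\xi_b^j$ to $1$, $\xi_b^{j'}$ to $-1$, and the other powers to 0.

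The map $\mathrm{id}\otimes\phi_1\otimes\cdots\otimes\phi_k$ sends $f(\xi)$ to $\sum_{e\in S'}\pm c_e\xi_0^e$. After collecting equal powers of $\xi_0$, one of the $r_0$ coefficients is nonzero and another is zero. So this sum is nonzero. ∎

We use the following parameters.

- Let $a=\max\{\lceil8\log n\rceil,\lceil(m\log n)^{1/3}\rceil\}$. Note that $a\le n$.
- If $m\ge\log^2n$, let $k^*=\lfloor m/(a+1)\rfloor$ and $\kappa=\lceil k^*(6\log n+5)\rceil+3a+1$. Otherwise let $k^*=0$ and $\kappa=m+1$.
- Let $a_0=8\kappa+a+1$. Since $\kappa\le4n+1$, we have $a_0\le n^2$.
- For each $1\le k\le k^*$, take sets $T_1,\dots,T_k$ of size $2a$ from Fact 1. Let $u$ be the size of the largest universe needed, with $u=0$ if $k^*=0$.

A *seed* is a pair $(\sigma,\sigma_0)\in\{0,1\}^u\times\{0,1\}^{2a_0}$. Given a seed and $0\le k\le k^*$, let $r_0$ be the output of the $a_0$-sampler on $\sigma_0$. For $1\le b\le k$, let $r_b$ be the output of the $a$-sampler on the bits of $\sigma$ indexed by $T_b$. Put $R_k=r_0r_1\cdots r_k$.

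**Lemma 4.2.** *If $f\not\equiv0$, there is a $k\le k^*$ such that, for at least half of the seeds, $f$ vanishes at no primitive $R_k$-th root of unity.*

*Proof.* If $m<\log^2n$ or $\log|S|<2a$, take $k=0$. Otherwise let $k$ be the largest integer with $k(a+1)+2a\le\log|S|$.

Let $V$ be uniform in $S$, let $\sigma$ be uniform and independent of $V$, and put $V_b=V\bmod r_b$. If $r_b$ is prime, let $Y_b$ be the unordered pair consisting of $V_b$ and a different residue, chosen uniformly with fresh coins. If $r_b=1$, let $Y_b$ be a constant that imposes no condition. Define $S'$ from the $Y_b$ as in Lemma 4.1.

Given $\sigma$ and $Y=(Y_1,\dots,Y_k)$, the variable $V$ is uniform in $S'$. Writing $H$ for Shannon entropy and $I$ for mutual information, we claim that
$$\mathbb E\log|S'|=H(V\mid Y,\sigma)\le\kappa.\tag{1}$$
In the cases where we took $k=0$ at the outset, $\log|S|\le\kappa$ and there is nothing to prove. In the remaining case we bound the information carried by each $Y_b$.

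Fix $b$, and condition on the bits of $\sigma$ outside $T_b$. As the other bits vary, at most $k$ primes can occur among $r_1,\dots,r_{b-1}$, by Fact 1. Call this set of primes $\mathcal R$. Let $A$ be the list of residues of $V$ modulo the primes in $\mathcal R$.

The variable $A$ takes at most $2^{k(a+1)}\le2^{-2a}|S|$ values. So with probability at least $1-2^{-a}$, the set $C$ of elements of $S$ consistent with $A$ has size at least $2^a$. Given $A$, the variable $V$ is uniform in $C$ and independent of $r_b$.

Suppose that $|C|\ge2^a$ and condition on $r_b$ being prime. Two independent elements of $C$ are then congruent modulo $r_b$ with probability at most $2(2^{-a}+n^62^{-a})\le4n^62^{-a}$. Shannon entropy is at least collision entropy, so Jensen's inequality gives
$$H(V_b\mid A,\sigma)\ge(1-2^{-a})(1-2n^{-3})(a-6\log n-2)\ge a-6\log n-3.$$

Given $A$ and $\sigma$, the tuple $Y_{<b}=(Y_1,\dots,Y_{b-1})$ is independent of $(V,Y_b)$. Also, $Y_b$ depends on $V$ only through $V_b$, and it leaves at most two possibilities for $V_b$. Hence
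$$\begin{aligned}I(V;Y_b\mid Y_{<b},\sigma)&\ge H(Y_b\mid A,\sigma)-H(Y_b\mid V_b,A,\sigma)\\&=H(V_b\mid A,\sigma)-H(V_b\mid Y_b,A,\sigma)\\&\ge a-6\log n-4.\end{aligned}$$
The same bound holds after averaging over the conditioned bits. By the chain rule and the maximality of $k$,
$$H(V\mid Y,\sigma)\le(k+1)(a+1)+2a-k(a-6\log n-4)\le\kappa.$$
This proves (1).

By Markov's inequality, for at least $\frac78$ of the strings $\sigma$, some outcome of $Y$ gives $1\le|S'|\le2^{8\kappa}$. For each such $\sigma$, fix this outcome and an element $e^*\in S'$. Three further events could prevent the use of Lemma 4.1.

- A prime is repeated among $r_1,\dots,r_k$. This requires $r_b\in\mathcal R$ for some $b$, so its probability is at most $k^2n^52^{-a}\le1/n$.
- We have $r_0=1$. This has probability at most $2n^{-3}$.
- The prime $r_0$ divides $e-e^*$ for some other $e\in S'$. This has probability at most $2^{8\kappa}n^62^{-a_0}\le n^{-2}$.

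A prime $r_0$ exceeds $|S'|$ and all of $r_1,\dots,r_k$. So, after discarding the factors $r_b=1$, Lemma 4.1 applies with probability greater than $\frac12$. ∎

**Algorithm 2.**

1. Generate $8t$ pairwise independent seeds. For each seed and each $k\le k^*$, compute $R_k$.
2. Choose a single integer $J$ uniformly from $[0,2^{m+a_0+1})$.
3. Let $\delta=(2cZ)^{-4t}$. For each modulus $R$ from Step 1, approximate $f(\exp(2\pi\mathrm iJ/R))$ to within $\delta/4$.
4. Declare $Q$ nonzero exactly when some approximation exceeds $\delta/2$ in absolute value.

**Theorem 4.3.** *Algorithm 2 runs in time polynomial in $q,\log d,\log c$, and $t$. It never errs on the zero polynomial, and otherwise errs with probability at most $\frac1t$. With $m=\lceil\log Z\rceil$, the number of random bits it uses is*
$$m+O\bigl((m\log n)^{2/3}\log(m+2)+\log n\bigr).$$

*Proof.* In Step 3, each argument of $Q$ is an $R$-th root of unity, whose exponent we compute modulo $R$. We approximate each to within $\epsilon=\delta/(16dcZ)$. This changes each monomial by at most $(1+\epsilon)^d-1\le2d\epsilon$, and so changes $Q$ by at most $\delta/8$. We ask the black box for accuracy $\delta/8$. Thus all steps take polynomial time, and the answer is correct if $Q\equiv0$.

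Let $Q\not\equiv0$. By Lemma 4.2 and Fact 2, except with probability $1/(4t)$, Step 1 yields an $R$ such that $f$ vanishes at no primitive $R$-th root of unity. Fix such an $R$.

Since $R\le2^{m+a_0+1}$, the integer $J$ has each residue modulo $R$ with probability at most $2/R$. So $J$ shares a factor with $R$ with probability at most $2(k^*+1)2^{-a}\le1/(4t)$.

The values of $f$ at the primitive $R$-th roots of unity are at most $2cZ$ in absolute value, and their product is a nonzero integer. Hence at most a $1/(4t)$ fraction of them are smaller than $\delta$ in absolute value. The probability that $J$ selects one of these is at most $1/(2t)$. The three failure probabilities sum to $1/t$.

The algorithm uses $2(u+2a_0)+m+a_0+1=m+O(u+\kappa+a)$ random bits. If $m\ge\log^2n$, then $a=\Theta((m\log n)^{1/3})$, so $\kappa=O((m\log n)^{2/3})$ and $u=O((m\log n)^{2/3}\log m)$. Otherwise $u=0$, $a=O(\log n)$, and $\kappa\le(m\log n)^{2/3}+1$. ∎

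For any fixed $\varepsilon>0$, Theorem 4.3 uses $(1+o(1))\log Z$ random bits whenever $\log Z\ge\log^{2+\varepsilon}n$. In comparison, the bound of Agrawal and Biswas [1] is $\sum_i\log(d_i+1)$, and those of [14, 5] do not have leading constant 1.

The leading term cannot be improved. In the pigeonhole argument of Lemma 3.1, replace equal values by values in the same square of side $2^{-\beta-1}$. This shows that a numerical black-box test running in time $\tau$ needs $\log Z-O(\log(n\tau))$ random bits.

For exponential degree, two questions remain open. One is whether the lower-order term of Theorem 4.3 can be removed. The other is whether its bound holds for arbitrary circuits, which need not admit efficient numerical evaluation.
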